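\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oP}{\mathring{\mathbb{P}}}

\title[Cohomology of toric wonderful models]{A short proof of the presentation of the cohomology of toric wonderful models}
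\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giordani, Pagaria and Siconolfi gave generators and relations for the integral cohomology of the toric wonderful model of any building set.
We give a short proof of their theorem. It replaces deletion--contraction and Gr\"obner bases by the boundary stratification and an Euler characteristic count.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex torus $T$ of dimension $n$. A direct summand $\Gamma$ of the character lattice $X^*(T)$ and a homomorphism $\phi\colon\Gamma\to\CC^*$ determine the translated subtorus
\[ \{t\in T\mid \chi(t)=\phi(\chi)\text{ for }\chi\in\Gamma\}. \]
Finitely many of these, of any positive codimensions, form a \emph{toric arrangement} $\AAA$.
Its complement is compactified by embedding $T$ in a suitable toric variety $X=X_\Delta$ and blowing up the members of a \emph{building set} $\G$. The result is the \emph{toric wonderful model} $Y=Y(X_\Delta,\G)$.
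Intersections of subtori are often disconnected, which makes the cohomology ring of $Y$ harder to describe than its linear counterpart.

Wonderful models of subspace arrangements, and their cohomology rings, go back to \cite{DCP95}; monomial bases and Gr\"obner bases were found in \cite{Yuz97,FY04}.
Li extended the construction to arrangements of subvarieties \cite{Li09} and described the Chow groups additively \cite{Li09b}.
The projective toric models are due to De Concini and Gaiffi \cite{DCG18}. For well-connected building sets their cohomology was presented in \cite{DCG19}, and a basis was given in \cite{GaPS22}.
Giordani, Pagaria and Siconolfi \cite{GPS24} then treated all building sets.
Recently Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG26} presented the Chow rings of a wide class of Li's models. They require connected intersections, so their result does not contain that of \cite{GPS24}.
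The proofs in \cite{DCG19,GPS24,GGG26} all add one blowup at a time, apply Keel's formula \cite{Kee92} or an extension of it, and identify the center with the model of a restricted building set.

We give a direct proof of the theorem of \cite{GPS24} (Theorem~\ref{thm:main}), which identifies $H^*(Y;\ZZ)$ with an explicit ring $R$. Once the relations have been checked, it consists of three statements about one explicit integer $N$:
\begin{enumerate}
\item the map $R\to H^*(Y;\ZZ)$ is onto;
\item the Euler characteristic of $Y$ is $N$;
\item the abelian group $R$ is generated by $N$ elements.
\end{enumerate}
The first two hold because each open stratum of $Y$ is a product of arrangement complements. The third is a rewriting of monomials.
We need no blowups of posets, no extension of Keel's formula, no restricted building sets and no Gr\"obner bases. The inputs are Li's normal crossings theorem and textbook facts on toric varieties and intersection theory. The additive basis of \cite{GPS24} is a by-product.

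The theorem belongs to \cite{GPS24}, and the separate ideas in our proof also have precedents.
The product structure of strata appears in \cite{DCP95}, and in \cite[Section 8]{GPS24} for toric models.
Deducing generators of cohomology from a decomposition of the diagonal is an argument of Ellingsrud and Str{\o}mme \cite{ES93}; see also \cite{Tot14}.
Stratifications are used to count Betti numbers of linear models in \cite{EFMPV25}, and the formula for $N$ is the one suggested by \cite{Li09b}.
Our rewriting begins with the standard monomials of Stanley's face ring of a simplicial poset \cite{Sta91}, and Larson \cite{Lar24} has used straightening in place of Gr\"obner bases for Chow rings of matroids.

Sections~\ref{sec:nested} and~\ref{sec:models} collect the background on nested sets and on the models. In Section~\ref{sec:presentation} we state the theorem and check the relations. Statements (1) and (2) are proved in Section~\ref{sec:strata} and statement (3) in Section~\ref{sec:span}; they are combined in Section~\ref{sec:proof}. Section~\ref{sec:remark} concerns a sign condition that is left implicit in \cite{GPS24}.

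Cohomology has integer coefficients throughout, and $e(\cdot)$ is the Euler characteristic.

\section{Nested sets in the poset of layers}\label{sec:nested}

The \emph{layers} of $\AAA$ are the connected components of intersections of its members, including $\hat0=T$. They form a poset $\LL$ under reverse inclusion. A layer $x$ is given by a pair $(\Gamma_x,\phi_x)$, and $\rk x=\rk\Gamma_x$ is its codimension. Each interval $\LL_{\le x}$ is a lattice, in which joins correspond to saturated sums of the groups $\Gamma_y$. In any poset, $x\vee y$ denotes the set of minimal upper bounds of $x$ and $y$.

\begin{definition}
Let $\G\subseteq\LL\setminus\{\hat0\}$. The \emph{factors} of $x\in\LL$ are the maximal elements $G_1,\dots,G_k$ of $\G_{\le x}$. We call $\G$ a \emph{building set} if, for all $x$, the join is an isomorphism $\prod_i\LL_{\le G_i}\to\LL_{\le x}$ and $\sum_i\rk G_i=\rk x$.
\end{definition}

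Thus the factors of $x$ meet transversally along $x$. We fix a building set $\G$.

\begin{definition}
A subset of $\G_{\le x}$ is \emph{nested in $\LL_{\le x}$} if none of its antichains with at least two elements has its join in $\G$. A \emph{nested set} is a pair $a=(S_a,\pi(a))$, where $\pi(a)$ is a layer and $S_a$ is nested in $\LL_{\le\pi(a)}$ with join $\pi(a)$. Nested sets form a poset $\N$, with $a\le b$ if $S_a\subseteq S_b$ and $\pi(a)\le\pi(b)$.
\end{definition}

This is the poset written $\Bl_\G\LL$ in \cite{GPS24}. Its minimum is $\hat0=(\emptyset,\hat0)$, and we identify $G\in\G$ with the atom $(\{G\},G)$. We write $a\lessdot b$ when $b$ covers $a$.
The elements below $b$, called its \emph{faces}, correspond bijectively to the subsets of $S_b$. Hence $a\vee b$ consists of the common upper bounds $c$ with $S_c=S_a\cup S_b$. If there is one, then $a\wedge b$ is the common face of $a$ and $b$ corresponding to $S_a\cap S_b$.

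For $G\in S_a$, let $M_a(G)$ be the join in $\LL_{\le G}$ of $\{F\in S_a\mid F<G\}$, and put
\[ d_a(G)=\rk G-\rk M_a(G). \]
The following facts are standard; compare \cite[Section 2]{FK04}.

\begin{lemma}\label{lem:nested}
Let $x\in\LL$ and $a\in\N$.
\begin{enumerate}
\item If $G_1,\dots,G_k$ are the factors of $x$, then $\G_{\le x}=\bigsqcup_i\G_{\le G_i}$, and a subset is nested if and only if its $k$ parts are nested.
\item The maximal elements of $S_a$ are the factors of $\pi(a)$. For $G\in\G$, deleting $G$ is a bijection from $\{b\mid\pi(b)=G\}$ to $\{b\mid\pi(b)<G\}$.
\item If $H\in\G$ and $H\le\pi(a)$, then $\{F\in S_a\mid F\ge H\}$ is a nonempty chain.
\item We have $d_a(G)\ge1$ for all $G\in S_a$, and $\sum_{G\in S_a}d_a(G)=\rk\pi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The parts are disjoint by the product decomposition. The join of an antichain meeting two parts lies below no $G_i$, so it is not in $\G$.

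(2) A nested subset with join $G\in\G$ contains $G$, since otherwise its maximal elements would violate the definition. Adding a top element creates no antichain of size at least two. This gives the bijection. For $x=\pi(a)$, the $i$-th part of $S_a$ has join $G_i$, so it contains $G_i$.

(3) The set is nonempty by (2). Again by (2), two incomparable elements of $S_a$ are the factors of their join, so they cannot both lie above $H$.

(4) By (2) we have $M_a(G)<G$. For the sum, use induction on $|S_a|$: reduce by (1) to the case $\pi(a)\in\G$, and then delete $\pi(a)$.
\end{proof}

\section{Background on toric wonderful models}\label{sec:models}

Let $X=X_\Delta$ be a \emph{good} toric variety for $\AAA$. This means that $X$ is smooth and projective and that, for every layer $x$ and every cone $C\in\Delta$, the lattice $\Gamma_x$ has a basis of characters that do not change sign on $C$. Then $C\cap\Ann\Gamma_x$ is a face of $C$. So the cones contained in the subspace $\Ann\Gamma_x$ form a complete fan $\Delta_x$ in that subspace.

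Put $B=H^*(X)$. By the Danilov--Jurkiewicz theorem \cite[Section 5.2]{Ful93}, $B$ is torsion free and equal to the Chow ring. It is generated by the classes $c_r$ of the toric divisors, indexed by the primitive ray generators $r$. The relations are the products of $c_r$ over sets of rays that span no cone, and the sums $\sum_r\langle\chi,r\rangle c_r$ for $\chi\in X^*(T)$.

Let $X_x$ be the closure of the layer $x$ in $X$, and let $X_x^\circ=X_x\setminus\bigcup_{y>x}X_y$. The next lemma is essentially contained in \cite{DCG18,DCG19}.

\begin{lemma}\label{lem:toric}
\leavevmode
\begin{enumerate}
\item $X_x$ is a smooth projective toric variety with fan $\Delta_x$. Restriction identifies $H^*(X_x)$ with $B/(c_r\mid r\notin\Ann\Gamma_x)$, and this group is free of rank $e(X_x)$.
\item For $x\le y$, the map $\chi\mapsto d\log\chi$ identifies the conormal bundle of $X_y$ in $X_x$ with the trivial bundle with fibre $(\Gamma_y/\Gamma_x)\otimes\CC$.
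\item The sets $X_x^\circ$ partition $X$. A point $p\in X_x^\circ$ lies in $X_y$ if and only if $y\le x$, and then $X_y$ is cut out near $p$ by the functions $\lambda_\chi=\log(\chi/\chi(p))$, $\chi\in\Gamma_y$. In particular $X_y\cap X_z=\bigsqcup_{w\in y\vee z}X_w$ as schemes.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set on which all characters in $\Gamma_x$ are regular and nonzero is the union of the orbits with cones in $\Delta_x$. It is therefore isomorphic to $X_{\Delta_x}\times\Hom(\Gamma_x,\CC^*)$. The fibre over $\phi_x$ is complete and contains $x$ as a dense subset, so it is $X_x$. This proves (2) and gives the local equations in (3).
The class $c_r$ restricts to the class of the same name if $r\in\Ann\Gamma_x$, and to zero otherwise. Comparing the two Danilov--Jurkiewicz presentations gives (1).

Given $p\in X$, let $\Gamma$ be the saturated sum of the $\Gamma_y$ with $p\in X_y$. Its elements are units at $p$. Together with evaluation at $p$, it defines the largest layer whose closure contains $p$. The rest of (3) follows, because $\lambda_\chi$ is additive in $\chi$.
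\end{proof}

The wonderful model $Y$ is the closure of $X_{\hat0}^\circ$ in $X\times\prod_{G\in\G}\Bl_{X_G}X$. Let $\rho\colon Y\to X$ be the projection, and let $D_G\subset Y$ be the proper transform of the exceptional divisor of $\Bl_{X_G}X$.
On the open set $\Omega_x=\bigcup_{y\le x}X_y^\circ$ the arrangement has connected intersections and poset $\LL_{\le x}$. Applied on these open sets, Li's theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Li09}}]\label{thm:Li}
The variety $Y$ is smooth. The divisors $D_G$ are smooth, meet transversally, and have union $Y\setminus\rho^{-1}(X_{\hat0}^\circ)$. For $S\subseteq\G_{\le x}$, the divisors $D_G$ with $G\in S$ have a common point over $\Omega_x$ if and only if $S$ is nested in $\LL_{\le x}$.
\end{theorem}

The scheme $\rho^{-1}(X_G)$ is a Cartier divisor, because $Y$ maps to $\Bl_{X_G}X$. Its multiplicity along $D_H$ is the order of the ideal of $X_G$ along $X_H$, which is $1$ if $H\ge G$ and $0$ otherwise. Thus
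\begin{equation}\label{eq:total}
\rho^{-1}(X_G)=\sum_{H\ge G}D_H.
\end{equation}

Let $q\in Y$ lie over $X_x^\circ$, and put $S=\{G\mid q\in D_G\}$. By \eqref{eq:total}, $S$ lies in $\G_{\le x}$ and contains the factors of $x$. By Theorem~\ref{thm:Li}, $(S,x)$ is then a nested set, which we call the \emph{type} of $q$. Let $D_a^\circ$ be the set of points of type $a$. The closed stratum of $a$ is
\[ D_a=\rho^{-1}(X_{\pi(a)})\cap\bigcap_{G\in S_a}D_G=\bigsqcup_{b\ge a}D_b^\circ . \]
It is open and closed in $\bigcap_{G\in S_a}D_G$ by Lemma~\ref{lem:toric}(3), and nonempty by Theorem~\ref{thm:Li}. Hence it is smooth of pure codimension $|S_a|$, and $D_a^\circ$ is open and dense in it. Moreover $D_a\cap D_b=\bigsqcup_{c\in a\vee b}D_c$.

\section{The presentation}\label{sec:presentation}

Introduce a variable $t_a$ of degree $2|S_a|$ for each $a\in\N\setminus\{\hat0\}$. Put $t_{\hat0}=1$ and $\tau_G=-\sum_{H\in\G_{\ge G}}t_H$. Whenever $a\lessdot b$ and $s=\rk\pi(b)-\rk\pi(a)$ is positive, choose a class $\gamma_{ab}\in H^{2s}(X)$.

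\begin{definition}\label{def:R}
The ring $R=R(X_\Delta,\G)$ is the quotient of $B[t_a\mid a\in\N\setminus\{\hat0\}]$ by the following elements.
\begin{enumerate}
\item[(i)] $c_rt_a$, for $r\notin\Ann\Gamma_{\pi(a)}$.
\item[(ii)] For $a\lessdot b$ with $s=\rk\pi(b)-\rk\pi(a)>0$ and $S_b=S_a\sqcup\{G\}$, the element
\[ \Bigl(-\sum_{c\gtrdot a,\ \pi(c)\ge\pi(b)}t_c\Bigr)\tau_G^{s-1}+t_a\gamma_{ab}. \]
\item[(iii)] $t_at_b-t_{a\wedge b}\sum_{c\in a\vee b}t_c$, read as $t_at_b$ if $a\vee b=\emptyset$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Giordani--Pagaria--Siconolfi \cite[Section 5]{GPS24}}]\label{thm:main}
Let $X$ be any good toric variety for $\AAA$ and $\G$ any building set. Suppose that each $\gamma_{ab}$ restricts on $X_{\pi(a)}$ to the class of $X_{\pi(b)}$. Then $\rho^*$ and $t_a\mapsto[D_a]$ define an isomorphism
\[ R(X_\Delta,\G)\xrightarrow{\ \sim\ }H^*(Y;\ZZ). \]
The same holds for every other choice of the $\gamma_{ab}$ for which this assignment respects the relations.
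\end{theorem}

By Lemma~\ref{lem:toric}(1), classes with the required restriction always exist, and by (i) they all give the same ring. In \cite{GPS24} the class $\gamma_{ab}$ is written as
\begin{equation}\label{eq:gamma}
\prod_{j=1}^s\Bigl(-\sum_r\min(0,\langle\chi_j,r\rangle)\,c_r\Bigr),
\end{equation}
where $\chi_1,\dots,\chi_s\in\Gamma_{\pi(b)}$ project to a basis of $\Gamma_{\pi(b)}/\Gamma_{\pi(a)}$.
This formula comes from \cite{DCG19}, and it has the required restriction when no $\chi_j$ changes sign on a cone of $\Delta_{\pi(a)}$. Indeed, the $\chi_j$ then define a morphism $X_{\pi(a)}\to(\PP^1)^s$. Its fibre over $(\phi_{\pi(b)}(\chi_j))_j$ is $X_{\pi(b)}$, with reduced structure, and the $j$-th factor of \eqref{eq:gamma} restricts to the divisor of poles of $\chi_j$. Other choices of the $\chi_j$ are discussed in Section~\ref{sec:remark}.

We record which terms occur in (ii). There $G\not\le\pi(a)$, since $\pi(a)<\pi(b)$. If $c$ occurs in the sum, then $G\le\pi(c)$, so by Lemma~\ref{lem:nested}(3) some element of $S_c$ lies above $G$. Therefore
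\begin{equation}\label{eq:terms}
S_c=S_a\sqcup\{H\}\ \text{ with }H\ge G,\qquad\text{and $H=G$ only for $c=b$.}
\end{equation}
From now on $\tau_G$ also denotes the divisor class $-\sum_{H\ge G}D_H$ on $Y$.

\begin{proposition}\label{prop:relations}
If each $\gamma_{ab}$ restricts on $X_{\pi(a)}$ to $[X_{\pi(b)}]$, then the classes $[D_a]$ satisfy the relations {\upshape(i)--(iii)}.
\end{proposition}

\begin{proof}
(i) The stratum $D_a$ maps to $X_{\pi(a)}$, on which $c_r$ vanishes.

(iii) If $a\vee b=\emptyset$, then $D_a$ and $D_b$ are disjoint. Otherwise they meet transversally inside $D_{a\wedge b}$, along $\bigsqcup_{c\in a\vee b}D_c$. For the inclusion $j\colon D_{a\wedge b}\to Y$, the projection and self-intersection formulas give $j_*\alpha\cdot j_*\beta=j_*1\cdot j_*(\alpha\beta)$. Apply this to the classes of $D_a$ and $D_b$.

(ii) Put $x=\pi(a)$ and $y=\pi(b)$. Since $G\not\le x$, no $H\ge G$ belongs to $S_a$. By \eqref{eq:total}, the preimage of $X_G$ in $D_a$ is thus the reduced divisor $\sum_{H\ge G}D_H\cap D_a$, whose class is $-\tau_G|_{D_a}$. Now $X_y$ is a connected component of the scheme $X_x\cap X_G$. So the preimage $E$ of $X_y$ in $D_a$ is an open and closed part of this divisor. Together with \eqref{eq:terms}, this gives
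\[ E=\sum_{c\gtrdot a,\ \pi(c)\ge y}D_c,\qquad [E]\cdot(-[E])=[E]\cdot\tau_G|_{D_a}. \]
As $E$ is a Cartier divisor, $D_a\to X_x$ lifts to $\Bl_{X_y}X_x$, and the exceptional divisor $E'$ pulls back to $E$. By the key formula \cite[Proposition 6.7(a)]{Ful98}, the pullback of $[X_y]$ to the blowup is the pushforward from $E'$ of the top Chern class of the universal quotient of the normal bundle. The normal bundle is trivial of rank $s$ by Lemma~\ref{lem:toric}(2), so this pullback is $[E'](-[E'])^{s-1}$. Hence on $D_a$
\[ \rho^*\gamma_{ab}=[E](-[E])^{s-1}=[E]\,\tau_G^{s-1}. \]
Pushing forward to $Y$ gives (ii).
\end{proof}

\section{Strata and the Euler characteristic}\label{sec:strata}

For $G\in\G$ and $y<G$, let $\PP^G_y$ be the space of lines in $\Hom(\Gamma_G/\Gamma_y,\CC)$, a linear subspace of $\PP^G=\PP^G_{\hat0}$. For each $\ell\in\PP^G$ there is a largest layer $y<G$ such that $\ell$ vanishes on $\Gamma_y$. Let $\oP^G_y$ be the set of $\ell$ with a given $y$. It is open and dense in $\PP^G_y$, and
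\begin{equation}\label{eq:P}
\PP^G_z=\bigsqcup_{z\le y<G}\oP^G_y .
\end{equation}
By Lemma~\ref{lem:toric}(2), the exceptional divisor of $\Bl_{X_G}X$ is $X_G\times\PP^G$. We obtain a morphism $\ell_G\colon\rho^{-1}(X_G)\to\PP^G$, and by \eqref{eq:total} it pulls the hyperplane class back to the restriction of $\tau_G$. By the definition of $Y$, a point $q$ is determined by $\rho(q)$ and by those $\ell_G(q)$ that are defined. Put
\[ P_a=X_{\pi(a)}\times\prod_{G\in S_a}\PP^G_{M_a(G)},\qquad
P_a^\circ=X^\circ_{\pi(a)}\times\prod_{G\in S_a}\oP^G_{M_a(G)}. \]

\begin{proposition}\label{prop:strata}
The maps $\rho$ and $\ell_G$, $G\in S_a$, define a morphism $\psi_a\colon D_a\to P_a$ that restricts to an isomorphism $D_a^\circ\to P_a^\circ$.
\end{proposition}

\begin{proof}
Let $q$ be a point of type $b$, and let $z_F$ be a local equation of $D_F$ at $q$ for $F\in S_b$. For $H\in\G_{\le\pi(b)}$, the product $u_H=\prod_{F\in S_b,\,F\ge H}z_F$ is a local equation of $\rho^{-1}(X_H)$ by \eqref{eq:total}. So $\ell_H(q)$ is spanned by the nonzero linear form
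\[ \Gamma_H\to\CC,\qquad\chi\mapsto(\rho^*\lambda_\chi/u_H)(q). \]
Let $G\in S_b$ and $H\le G$. On $\Gamma_H$, the form of $G$ equals the form of $H$ multiplied by the value at $q$ of
\[ u_H/u_G=\prod_{F\in S_b,\ H\le F<G}z_F , \]
where we used Lemma~\ref{lem:nested}(3). This has two consequences.
\begin{enumerate}
\item[(a)] If $G$ is the least element of $S_b$ above $H$, then $\ell_H(q)$ is the restriction of $\ell_G(q)$ to $\Gamma_H$.
\item[(b)] The line $\ell_G(q)$ vanishes on $\Gamma_H$ if and only if $H\le F<G$ for some $F\in S_b$. By Lemma~\ref{lem:nested}(3) this means $H\le M_b(G)$. Every layer is a join of elements of $\G$, so $\ell_G(q)\in\oP^G_{M_b(G)}$.
\end{enumerate}

If $q\in D_a$, then $b\ge a$, and so $M_b(G)\ge M_a(G)$ for $G\in S_a$. By (b), $\psi_a$ maps $D_a$ into $P_a$. Also by (b), $\psi_a(q)\in P_a^\circ$ exactly when $\pi(b)=\pi(a)$ and $d_b(G)=d_a(G)$ for all $G\in S_a$. By Lemma~\ref{lem:nested}(4), this happens exactly when $b=a$. Thus $D_a^\circ=\psi_a^{-1}(P_a^\circ)$, and $D_a^\circ\to P_a^\circ$ is proper. It is injective by (a).

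Its source is nonempty and smooth of pure dimension $n-|S_a|$. Its target is smooth and irreducible, and has the same dimension by Lemma~\ref{lem:nested}(4). So the map is bijective, and a bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:onto}
The ring $H^*(Y)$ is generated by $\rho^*B$ and the classes $[D_a]$. In particular it vanishes in odd degrees.
\end{proposition}

\begin{proof}
Let $A$ be the subring they generate, and let $A'\subseteq H^*(Y\times Y)$ be the span of the classes $\alpha\times\beta$ with $\alpha,\beta\in A$. We claim that $[Z]\in A'$ for every irreducible closed subvariety $Z\subseteq Y\times Y$.

Let $U=D_a^\circ\times D_b^\circ$ contain the generic point of $Z$, and use descending induction on $|S_a|+|S_b|$. By Proposition~\ref{prop:strata}, $U$ is open in the smooth projective toric variety $P_a\times P_b$, whose Chow ring is generated by the $c_r$ and the hyperplane classes of the factors. So $Z\cap U$ is rationally equivalent on $U$ to a polynomial $\theta$ in the classes $\rho^*c_r$ and $\tau_G$ of the two copies of $Y$. By the excision sequence for Chow groups \cite[Proposition 1.8]{Ful98}, the difference $[Z]-\theta$ on $D_a\times D_b$ is represented by a cycle supported outside $U$. Pushing forward, the induction hypothesis gives
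\[ [Z]-\theta\cdot([D_a]\times[D_b])\in A', \]
which proves the claim.

In particular the class of the diagonal is $\sum_i\alpha_i\times\beta_i$ with $\alpha_i,\beta_i\in A$. As a correspondence, the diagonal acts as the identity. Hence every $\xi\in H^*(Y)$ equals $\sum_i\bigl(\int_Y\xi\alpha_i\bigr)\beta_i$, which lies in $A$.
\end{proof}

Define
\[ \mu(a)=\prod_{G\in S_a}\bigl(d_a(G)-1\bigr),\qquad N=\sum_{a\in\N}\mu(a)\,e(X_{\pi(a)}). \]

\begin{proposition}\label{prop:euler}
We have $e(Y)=N$.
\end{proposition}

\begin{proof}
For $x\in\LL$ put
\[ f(x)=\sum_{\pi(a)=x}\ \prod_{G\in S_a}e\bigl(\oP^G_{M_a(G)}\bigr),\qquad g(x)=\sum_{\pi(a)\le x}\mu(a). \]
We show by induction on $\rk x$ that $f(x)=g(x)$. Both sides are $1$ at $\hat0$. By Lemma~\ref{lem:nested}(1), both are multiplicative over the factors of $x$, so we may assume $x=G\in\G$. Lemma~\ref{lem:nested}(2), the induction hypothesis and \eqref{eq:P} give
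\[ f(G)=\sum_{y<G}e(\oP^G_y)f(y)=\sum_{y<G}e(\oP^G_y)g(y)=\sum_{\pi(a)<G}\mu(a)\,e(\PP^G_{\pi(a)}). \]
Here $e(\PP^G_{\pi(a)})=\rk G-\rk\pi(a)$. So the term indexed by $a$ equals $\mu(a)+\mu(b)$, where $b$ is obtained from $a$ by adding $G$. By Lemma~\ref{lem:nested}(2) the sum is $g(G)$.

Finally, Proposition~\ref{prop:strata} and the additivity of $e$ give
\[ e(Y)=\sum_xe(X_x^\circ)f(x)=\sum_a\mu(a)\sum_{x\ge\pi(a)}e(X_x^\circ)=N.\qedhere \]
\end{proof}

\section{A spanning set}\label{sec:span}

In this section the classes $\gamma_{ab}$ are arbitrary. A monomial $t_a\prod_{G\in S_a}t_G^{k_G}$ is called \emph{standard}. It is \emph{admissible} if $0\le k_G\le d_a(G)-2$ for all $G\in S_a$. There are $\mu(a)$ admissible monomials for each $a$.

\begin{proposition}\label{prop:span}
The admissible monomials generate $R$ as a $B$-module.
\end{proposition}

\begin{proof}
Give $t_a$ the \emph{weight} $\sum_{G\in S_a}(1+\dim X_G)$, and extend weights additively to monomials in the $t_a$. Note that $t_H$ has smaller weight than $t_G$ when $H>G$. By induction on the weight, the following two steps suffice.

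\emph{Step 1. Every monomial is a sum of standard monomials of the same weight.}
Relation (iii) and induction on $|S|$ give $\prod_{G\in S}t_G=\sum_{S_a=S}t_a$ for $S\subseteq\G$. Suppose $a\le c$. No other nested set $a'$ with $S_{a'}=S_a$ has a common upper bound with $c$, so $t_{a'}t_c=0$ for each of them. Hence
\begin{equation}\label{eq:face}
t_at_c=t_c\prod_{G\in S_a}t_G\qquad(a\le c).
\end{equation}
Relation (iii) now becomes $t_at_b=\sum_{c\in a\vee b}t_c\prod_{G\in S_a\cap S_b}t_G$. This identity preserves weights, and it turns a product of two standard monomials into a sum of standard monomials.

\emph{Step 2. A standard monomial that is not admissible is a $B$-linear combination of monomials of smaller weight.}
Such a monomial is a multiple of $t_bt_G^{d_b(G)-1}$ for some $b$ and some $G\in S_b$, so it is enough to treat this product.

Suppose first that $G$ is maximal in $S_b$, and let $a$ be the face of $b$ that omits $G$. Then $d_a(F)=d_b(F)$ for all $F\in S_a$, so $s=\rk\pi(b)-\rk\pi(a)$ equals $d_b(G)$ by Lemma~\ref{lem:nested}(4). Expand relation (ii) for $a\lessdot b$. One term is $\pm t_bt_G^{s-1}$. All the others have smaller weight, by \eqref{eq:terms} and the definition of $\tau_G$.

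If $G$ is not maximal, let $b'$ and $b''$ be the faces of $b$ corresponding to the set $\{F\in S_b\mid F\le G\}$ and to its complement. The face $b''$ contains all maximal elements of $S_b$, so $\pi(b'')=\pi(b)$. Therefore $b'\vee b''=\{b\}$, and (iii) gives $t_b=t_{b'}t_{b''}$. Now $G$ is maximal in $S_{b'}$ and $d_{b'}(G)=d_b(G)$, so the first case applies to $b'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The homomorphism $R\to H^*(Y)$ is well defined, by Proposition~\ref{prop:relations} for the first assertion and by assumption for the second.
Let $m$ be an admissible monomial attached to $a$. By (i) and Lemma~\ref{lem:toric}(1), the action of $B$ on $m$ factors through $H^*(X_{\pi(a)})$. Propositions~\ref{prop:span} and~\ref{prop:onto} therefore give surjections
\[ \bigoplus_{a\in\N}H^*(X_{\pi(a)})^{\oplus\mu(a)}\twoheadrightarrow R\twoheadrightarrow H^*(Y). \]
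The group on the left is free of rank $N$. The group on the right vanishes in odd degrees, so its rank is $e(Y)$, which is $N$ by Proposition~\ref{prop:euler}. The kernel of the composite is a subgroup of rank zero in a free abelian group, so it is zero. Hence both maps are isomorphisms.
\end{proof}

The first of the two isomorphisms gives the additive basis of \cite{GPS24}. There the admissible monomials are written as products along chains in $\N$, and \eqref{eq:face} converts them to our form.

\begin{corollary}
For each layer $x$, choose a subset $\mathcal B_x\subset B$ that restricts bijectively to a basis of $H^*(X_x)$. The products $\beta m$, with $m$ an admissible monomial attached to $a$ and $\beta\in\mathcal B_{\pi(a)}$, form a $\ZZ$-basis of $H^*(Y)$.
\end{corollary}

\begin{example}
In the running example of \cite{GPS24}, $X$ is a threefold with $e(X)=24$. The building set consists of two surfaces, a curve and three points, and it is not well-connected. Apart from $\hat0$, the nested sets with $\mu\ne0$ are the curve, with $\mu=1$, and the three points, each with $\mu=2$. So $N=24+1\cdot2+3\cdot2=32$, in agreement with the Betti numbers $1,15,15,1$ found there.
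\end{example}

\section{A remark on the choice of characters}\label{sec:remark}

The definition in \cite{GPS24} displays no sign condition on the characters in \eqref{eq:gamma}, but some condition has to be understood.

\begin{example}
Let $X=\PP^1\times\PP^1$, with hyperplane classes $h_1,h_2$, and let $\AAA=\G$ consist of one point $G\in T$. For $a=\hat0$ and $b=G$, relation (ii) is $t_G^2+\gamma_{ab}$, while $[D_G]^2=-h_1h_2$ on the blowup $Y$. The equal-sign basis $(1,0),(0,1)$ gives $\gamma_{ab}=h_1h_2$, as it should. The basis $(1,1),(1,2)$ gives $(h_1+h_2)(h_1+2h_2)=3h_1h_2$, and the relation fails in $H^*(Y)$.
\end{example}

Theorem~\ref{thm:main} covers every choice for which the statement can hold. Its first assertion includes all equal-sign choices in \eqref{eq:gamma}, and it applies to every good toric variety whether or not such a choice exists. By its second assertion, any other choice gives an isomorphism as soon as $t_a\mapsto[D_a]$ is well defined.

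\end{document}
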